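\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}[1]{\mathbf{e}_{#1}}
\newcommand{\W}[1]{\mathbf{W}_{#1}}
\newcommand{\Capa}{\mathrm{Cap}_6}

\title{Critical Random Walks on Directed Covers of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gilch and M\"uller showed that a random walk on the directed cover of a graph is recurrent if the upper Collatz-Wielandt number of an associated matrix is below $1$, and transient if it is above $1$. We treat the critical case. A variational formula for the escape probability gives a recurrence criterion that is valid for all walks. Our main result concerns reversible, uniformly elliptic Markov chains on the graph: the critical walk is recurrent for every choice of the backward probabilities if and only if the underlying network is $6$-parabolic. The same condition characterizes the undirected graphs for which the critical homesick walk is recurrent throughout the rough isometry class. Among all finite range random walks on $\Z^d$, critical recurrence holds exactly for the symmetric ones with $d\le 6$. We also disprove a conjecture of Gilch and M\"uller on ergodicity, remove the spectral radius assumption from their entropy theorem, and strengthen its conclusion to almost sure convergence.
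\end{abstract}

\noindent{\scshape Keywords:} trees, random walk, recurrence, transience, critical case, nonlinear capacity, branching process, asymptotic entropy\\
{\scshape AMS Mathematics Subject Classification:} 60J10, 05C05, 31C20, 60J80

\section{Introduction}

Let $G$ be a connected, directed graph with root $i_0$. The finite paths in $G$ that begin at $i_0$ form a tree $\T$, in which every path is joined to its one-step extensions. This tree is the \emph{directed cover} of $G$. A Markov chain $P$ on $G$ and a family of backward probabilities $p(-i)$, $i\in G$, define a random walk on $\T$: a path ending at $i$ loses its last step with probability $p(-i)$, and otherwise it is extended according to $P$. The type of this walk is governed by the matrix $M$ with entries $m(i,j)=p_G(i,j)(1-p(-i))/p(-i)$, where $p_G(i,j)$ are the entries of $P$.

For finite $G$, \textsc{Nagnibeda and Woess} \cite{NW} proved that the walk is recurrent exactly when the Perron-Frobenius eigenvalue of $M$ is at most $1$; for homesick walks see \textsc{Lyons} \cite{Ly}. \textsc{Gilch and M\"uller} \cite[Theorem 3.3]{GM} extended this to infinite graphs, with the upper Collatz-Wielandt number $\lambda^+(M)$ in place of the eigenvalue, except in the critical case $\lambda^+(M)=1$. There both types occur, and they left the critical behaviour open even for homesick walks.

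Transience is equivalent to global survival of a branching random walk on $G$. For that process \textsc{Bertacchi and Zucca} proved extinction at criticality on graphs with a finite quotient \cite{BZ1}, and characterized survival by the solvability of a nonlinear inequality \cite{BZ2}. \textsc{Braunsteins and Hautphenne} \cite{BH} found extinction criteria for lower Hessenberg processes. The work closest to ours concerns the continuous analogue, the stationary Fisher-KPP equation. \textsc{Pigola, Rigoli and Setti} \cite{PRS} proved non-existence theorems for such equations on manifolds under volume growth conditions. Recently \textsc{Rossi and Tough} \cite{RT} proved non-existence at criticality, and uniqueness of positive solutions, in Euclidean domains of volume growth $O(R^6)$. They also constructed counterexamples in every dimension $d\ge7$.

Our main result, Theorem \ref{thm:main}, replaces a sufficient growth condition and particular counterexamples by a condition that is necessary and sufficient on each network. For a reversible, uniformly elliptic chain $P$, the critical walk is recurrent for all backward probabilities if and only if the $6$-capacity of the network vanishes. The exponent $6$ is the one of \cite{RT}, and sufficiency rests on a cut-off argument of the kind that is standard for such equations. The main point is necessity. We turn an arbitrary flow of finite $6/5$-energy on $G$ into a transient walk on $\T$, and then make this walk exactly critical without losing transience. No growth or symmetry assumption is needed. Theorem \ref{thm:homesick} gives the corresponding characterization for homesick walks, and Corollary \ref{cor:lattice} settles all finite range walks on $\Z^d$, reversible or not. For an individual matrix $M$, Theorem \ref{thm:dual} provides an exact recurrence criterion without further hypotheses.

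A second group of results concerns transient walks. In \cite{GM} the asymptotic entropy is shown to exist when the label process along the limit ray is positive recurrent, the spectral radius is below $1$ and the transition probabilities are bounded away from $0$. The convergence obtained there is in $L_1$, and along sample paths only the lower limit is identified. \textsc{Gilch} \cite{Gi} records almost sure convergence as open for the related walks on regular languages. Theorem \ref{thm:entropy} proves almost sure convergence on directed covers, and replaces the last two assumptions by positivity of the rate of escape.

Section \ref{sec:preli} fixes the notation and collects known facts. The results and examples are stated in Section \ref{sec:results}, and the proofs follow in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:preli}

\subsection{Notations and Definitions}

Throughout, $G$ is a finite or countable, strongly connected directed graph with root $i_0$ and degrees bounded by $D$. Loops are allowed and multiple edges are not. We fix a stochastic matrix $P=(p_G(i,j))$ with $p_G(i,j)>0$ exactly on the edges. It is \emph{uniformly elliptic} if $p_G(i,j)\ge\eps_0>0$ on all edges. We write $|j|$ for the distance from $i_0$ to $j$.

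A vertex $x=\langle i_0,\dots,i_n\rangle$ of $\T$ has height $|x|=n$, label $\tau(x)=i_n$ and ancestor $x^-=\langle i_0,\dots,i_{n-1}\rangle$. The root is $o=\langle i_0\rangle$, and we put $o^-=o$. The cone $\T^x$ consists of $x$ and its descendants. The walk $(X_n)_{n\in\N_0}$ starts at $o$. From a vertex $x$ with label $i$ it moves to $x^-$ with probability $p(-i)$, and to the successor with label $j$ with probability $(1-p(-i))p_G(i,j)$. Set
$$
b(i):=\frac{1-p(-i)}{p(-i)},\qquad m(i,j):=b(i)\,p_G(i,j).
$$
Functions act on matrices by multiplying the rows, so $M=bP$. As in \cite{GM}, the backward probabilities stay away from $0$ and $1$, that is, $B^{-1}\le b\le B$ for some $B\ge1$. Such a matrix $M$ is called \emph{admissible}. We call $M$ recurrent or transient if the walk is.

The walk is that of the network in which the edge $\{x^-,x\}$ has conductance $c(x):=\prod_{k<n}m(i_k,i_{k+1})$. Hence
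\begin{equation}\label{eq:Gamma}
\sum_{x:\,\tau(x)=j}c(x)=\Gamma(i_0,j),\qquad\text{where }\ \Gamma(i,j):=\sum_{n\ge0}m^{(n)}(i,j).
\end{equation}
A network is transient if and only if it carries a unit flow to infinity of finite energy \cite[Chapter 2]{LP}. On $\T$, the energy of a flow $\Theta$ is $\sum_x\Theta(x)^2/c(x)$, where $\Theta(x)$ is the amount entering $x$ and $\Theta(o)=1$.

\subsection{Non-negative Infinite Matrices and Escape Probabilities}

Let
$$
\lambda^+(M):=\sup\{\lambda>0\mid Mf\ge\lambda f\text{ for some bounded } f\ge0,\ f\not\equiv0\}
$$
and $\rho(M):=\limsup_n m^{(n)}(i,j)^{1/n}$, which does not depend on $i,j$. We use three standard facts; see \cite{Se}. First, $\rho(M)$ is the supremum of the spectral radii of the restrictions $M_K$ to finite sets $K$, so that $\rho(M)\le\lambda^+(M)$. Second, $Mf\le\lambda f$ with $f>0$ implies $\rho(M)\le\lambda$. Third, $\rho(M)>1$ if the first-return loops at $i_0$ have total $M$-weight greater than $1$.

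Let $F(-i)$ be the probability that the walk started at a vertex $x$ with label $i$ ever steps from $x$ to $x^-$. The \emph{escape probability} is $v(i):=1-F(-i)$. With $\Phi(t):=t/(1+t)$, consider the equation
\begin{equation}\label{eq:fix}
u=\Phi(Mu),\quad\text{equivalently}\quad Mu=\frac{u}{1-u},\qquad u:G\to[0,1].
\end{equation}
Every solution satisfies $1-u\ge 1/(1+B)$, and a non-zero solution is positive everywhere. The next lemma is known from \cite{BZ2} and \cite[Theorem 3.2]{GM}.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The function $v$ is the decreasing limit of $v_0=1$, $v_{n+1}=\Phi(Mv_n)$, and it solves \eqref{eq:fix}. If $u:G\to[0,1]$ satisfies $u\le\Phi(Mu)$, then $u\le v$. The matrix $M$ is transient if and only if $v\not\equiv0$.
\item If $f\ge0$ is bounded and $Mf\ge\lambda f$ with $\lambda>1$, then $tf\le v$ for small $t>0$.
\end{enumerate}
\end{lem}

Indeed, conditioning on the first step shows that $v_n(i)$ is the probability of advancing $n$ levels before stepping from $x$ to $x^-$. The inequality $u\le v_n$ follows by induction, and $tf\le\Phi(M(tf))$ as soon as $\lambda tf\le\lambda-1$. Since $Mv\ge v$, the lemma contains the classification of \cite{GM}:
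\begin{equation}\label{eq:GM}
\lambda^+(M)>1\ \Longrightarrow\ M\text{ is transient}\ \Longrightarrow\ \lambda^+(M)\ge1 .
\end{equation}
For transient $M$ we define a stochastic matrix $Q=(q(i,j))$ and a unit flow $\varrho$ on $\T$ by
\begin{equation}\label{eq:Q}
q(i,j):=(1-v(i))\,m(i,j)\,\frac{v(j)}{v(i)},\qquad \varrho(\langle i_0,\dots,i_n\rangle):=\prod_{k<n}q(i_k,i_{k+1}).
\end{equation}
This is the matrix $Q$ of \cite[Section 3.5]{GM}.

\subsection{Capacity of Networks}

Suppose that $P$ is reversible with respect to a measure $\mu$, so that $a(i,j):=\mu(i)p_G(i,j)$ is symmetric. With $\sigma:=\mu/b$ we have $\sigma(i)m(i,j)=a(i,j)$. Put
$$
\D(\phi):=\sum_{i,j\in G}a(i,j)\,|\phi(i)-\phi(j)|^6,\qquad \Capa:=\inf_\phi\D(\phi),
$$
where the infimum is over finitely supported $\phi$ with $\phi(i_0)=1$. One may assume $0\le\phi\le1$. The network $(G,a)$ is \emph{$6$-parabolic} if $\Capa=0$; see \textsc{Yamasaki} \cite{Ya}. With exponent $2$ in place of $6$, this condition would express recurrence of $P$.

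Undirected graphs carry unit conductances. Among connected graphs of bounded degree, $6$-parabolicity is invariant under rough isometries \cite{SY}, and $\Z^d$ is $6$-parabolic if and only if $d\le6$ \cite{Ma}.

A \emph{unit flow} on $G$ is an antisymmetric function $\theta$ on the edges with $\sum_j\theta(i,j)=\delta_{i_0}(i)$. If $\Capa>0$, there is a unit flow with
\begin{equation}\label{eq:flow}
\sum_{i\sim j}a(i,j)\,\Bigl|\frac{\theta(i,j)}{a(i,j)}\Bigr|^{6/5}<\infty .
\end{equation}
To see this, note that $\phi(i_0)$ is then a bounded linear functional of the gradient of $\phi$ in $\ell_6(a)$. By the Hahn-Banach theorem there is $g\in\ell_{6/5}(a)$ with $\phi(i_0)=\sum_{i,j}a(i,j)g(i,j)(\phi(i)-\phi(j))$ for all finitely supported $\phi$. Take $\theta(i,j)=a(i,j)(g(i,j)-g(j,i))$.

\section{Results}\label{sec:results}

\subsection{Recurrence and Transience in the Critical Case}

We begin with a criterion for a single matrix $M$. For finitely supported $\eta:G\to[0,\infty)$, write $\eta M(j)=\sum_i\eta(i)m(i,j)$ and
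$$
\mathcal{E}(\eta):=\sum_{j\in G}\Bigl(\sqrt{\delta_{i_0}(j)+\eta M(j)}-\sqrt{\eta(j)}\Bigr)^2 .
$$

\begin{thm}\label{thm:dual}
For every admissible $M$ we have $v(i_0)=\inf_\eta\mathcal{E}(\eta)$. In particular, the walk is recurrent if and only if $\inf_\eta\mathcal{E}(\eta)=0$.
\end{thm}

This is the convex dual of the survival criterion in \cite{BZ2}. There a test function certifies transience, while here test measures certify recurrence. For finite $G$ and $\lambda^+(M)=1$, large multiples of the left Perron-Frobenius vector give the recurrence proved in \cite{NW}.

We now fix $P$ and ask when the classification known for finite graphs holds for all backward probabilities.

\begin{thm}\label{thm:main}
For every chain $P$ the following are equivalent:
\begin{enumerate}
\item[(a)] every admissible $M=bP$ with $\lambda^+(M)=1$ is recurrent;
\item[(b)] every admissible $M=bP$ with $\rho(M)\le1$ is recurrent;
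\item[(c)] for every admissible $M=bP$, equation \eqref{eq:fix} has at most one non-zero solution.
\end{enumerate}
If $P$ is reversible and uniformly elliptic, they are also equivalent to:
\begin{enumerate}
\item[(d)] the network $(G,a)$ is $6$-parabolic.
\end{enumerate}
That (d) implies (a)--(c) holds for every reversible $P$.
\end{thm}

On a $6$-parabolic network the classification is therefore complete. Applying (b) and \eqref{eq:GM} to multiples of $M$ gives $\lambda^+(M)=\rho(M)$, and the walk is recurrent if and only if this number is at most $1$. On every other uniformly elliptic network, some critical walk is transient.

\begin{rem}
For general non-reversible chains we have Theorem \ref{thm:dual} and the equivalence of (a)--(c), but no geometric condition like (d). Corollary \ref{cor:lattice} shows that such a condition cannot depend on the size of the graph alone.
\end{rem}

\subsection{Examples}

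\subsubsection{Homesick Random Walks}

Here graphs are undirected, simple, connected and of bounded degree. The homesick walk $RW_\lambda$ on the directed cover of a graph with adjacency matrix $A$ is the walk with $M=A/\lambda$. It is critical for $\lambda=\lambda^+(A)$. There are no weights left to adjust, but the characterization persists.

\begin{thm}\label{thm:homesick}
A graph $G$ is $6$-parabolic if and only if, for every graph $G'$ roughly isometric to $G$, the critical homesick walk on the directed cover of $G'$ is recurrent.
\end{thm}

This addresses the case left open after \cite[Corollary 3.4]{GM}. The critical homesick walk is recurrent for every connected subgraph of $\Z^6$. It is transient for some graph roughly isometric to $\Z^7$, although it is recurrent for $\Z^7$ itself, where $p(-i)=1/2$. The graph in this example is a discrete counterpart of the domains constructed in \cite{RT}.

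\subsubsection{Random Walks on Lattices}

\begin{cor}\label{cor:lattice}
Let $p_G(i,j)=\omega(j-i)$ be an irreducible random walk on $\Z^d$ with finitely supported step distribution $\omega$. Then (a)--(c) hold if and only if $\omega$ is symmetric and $d\le6$.
\end{cor}

\subsubsection{Volume Growth}

Let $V(n)$ be the $\mu$-measure of the ball of radius $n$, and let $a_n$ be the total conductance between the spheres of radii $n$ and $n+1$. Radial test functions give $\Capa\le2(\sum_n a_n^{-1/5})^{-5}$. If $V(n)=O(n^6\log^5n)$, then by convexity the range $2^k\le n<2^{k+1}$ contributes at least a constant times $1/k$ to this sum. So (a)--(c) hold.

The power of the logarithm is optimal. On a spherically symmetric tree with $a_n\asymp n^5\log^{5+\delta}n$, $\delta>0$, the uniform flow satisfies \eqref{eq:flow}, so the capacity is positive. On the other hand, growth does not decide the question. Every recurrent network is $6$-parabolic, since $t^6\le t^2$ on $[0,1]$, and recurrent graphs may grow exponentially.

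\subsection{Ergodicity}

It is conjectured in \cite[Section 3.4]{GM} that the walk is never positive recurrent when $\lambda^+(M)\ge1$. This fails in the critical case.

\begin{ex}
Let $P$ be simple random walk on $\Z$, $i_0=0$ and $h(j)=1/(1+j^2)$. Put $b(0)=1$ and $b(j)=h(j)/Ph(j)$ for $j\ne0$. Then $h-Mh=\frac12\delta_0$, so $\Gamma(j,0)\le2h(j)$. Since $\Gamma(0,j)=\Gamma(j,0)\,b(0)/b(j)$, equation \eqref{eq:Gamma} gives $\sum_xc(x)<\infty$. The walk is therefore positive recurrent, and $\lambda^+(M)\le1$. As $b(j)\to1$, restriction to long intervals far from $0$ gives $\rho(M)\ge1$. Hence $\lambda^+(M)=1$.
\end{ex}

\subsection{Rate of Escape and Asymptotic Entropy}

Let the walk be transient and let $\pi_n$ be the distribution of $X_n$. If $Q$ is positive recurrent with invariant probability measure $\nu$, put
$$
\Lambda:=\sum_{i}\nu(i)\,t(i),\qquad H_Q:=-\sum_{i,j}\nu(i)q(i,j)\log q(i,j)\le\log D .
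$$
Here $t(i)$ is the expected time until the step from $x$ to $x^-$, starting at a vertex $x$ with label $i$ and conditioned on this step taking place. In the notation of \cite{GM}, $t(i)=F'(-i|1)/F(-i)$. By \cite[Theorem 3.8]{GM}, $|X_n|/n\to1/\Lambda$ almost surely if $\Lambda<\infty$, and the assumptions of the entropy theorem \cite[Theorem 3.9]{GM} imply $\Lambda<\infty$. Note that $H_Q>0$ unless $G$ is a directed cycle.

\begin{thm}\label{thm:entropy}
Assume that $Q$ is positive recurrent.
\begin{enumerate}
\item If $\Lambda<\infty$, then $-\frac1n\log\pi_n(X_n)\to H_Q/\Lambda$ almost surely and in $L_1$.
\item If $\Lambda=\infty$, then $\liminf_{n\to\infty}-\frac1n\log\pi_n(X_n)=0$ almost surely.
\end{enumerate}
\end{thm}

Thus $\Lambda<\infty$ is necessary for a positive almost sure limit. For reversible chains both hypotheses can be read off from $v$.

\begin{prop}\label{prop:rev}
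Let $P$ be reversible and $M$ transient. Then $Q$ is positive recurrent if and only if $\sum_i\mu(i)v(i)^2<\infty$. In that case
$$
\Lambda=\frac{\sum_i\sigma(i)\,(1-F(-i)^2)/F(-i)}{\sum_i\sigma(i)\,(1-F(-i))^2/F(-i)},
$$
which is finite if and only if $\sum_i\mu(i)v(i)<\infty$.
\end{prop}

\begin{ex}
Let $P$ be reversible and positive recurrent, so that $\mu$ is finite and (d) holds. For any admissible $M$ there are then two possibilities. Either $\rho(M)\le1$ and the walk is recurrent, or the rate of escape is positive and Theorem \ref{thm:entropy}.1 applies.

For instance, take $G=\N_0$ with $p_G(0,1)=1$ and $p_G(i,i-1)=1-p_G(i,i+1)=2/3$ for $i\ge1$. Let $b(0)=2$ and $b=1$ elsewhere. Then $m(0,1)m(1,0)>1$, so the second alternative holds. The cover contains arbitrarily deep regions in which $|X_n|$ moves like symmetric simple random walk. Hence the walk has spectral radius $1$, and \cite[Theorem 3.9]{GM} does not apply.
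\end{ex}

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes finite constants that may change from line to line.

\subsection{Proof of Theorem \ref{thm:dual}}

Write $\xi=\delta_{i_0}+\eta M$. By \eqref{eq:fix} and the inequality of arithmetic and geometric means,
$$
v(i_0)=\sum_j\Bigl(\xi v-\frac{\eta v}{1-v}\Bigr)(j)=\sum_j\Bigl(\xi+\eta-\xi(1-v)-\frac{\eta}{1-v}\Bigr)(j)\le\mathcal{E}(\eta).
$$

For the converse, fix $\eps>0$ and a finite set $K\ni i_0$. Monotone iteration from the constant $1$ yields $u:G\to(0,1]$ with $u=1$ off $K$ and $u=\Phi(Mu+\eps)$ on $K$. On $K$ we have $u<1$ and $Mu\le u/(1-u)$, hence $(1-u)^2M_Ku<u$. So the finite matrix $(1-u)^2M_K$ has spectral radius below $1$. By the Neumann series there is $\eta\ge0$, supported on $K$, with
$$
\eta=(1-u)^2\,\xi,\qquad \xi=\delta_{i_0}+\eta M .
$$
This equation also holds off $K$, where both sides vanish. Therefore $\mathcal{E}(\eta)=\sum_j\xi u^2$, while
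$$
u(i_0)=\sum_j\xi u-\sum_j\eta\,Mu\ge\sum_j\xi u-\sum_j\xi u(1-u)=\mathcal{E}(\eta).
$$
Now let $K\uparrow G$ and $\eps\to0$. Every pointwise limit point of the functions $u$ solves \eqref{eq:fix}, and so it is at most $v$. Thus $\inf\mathcal{E}\le v(i_0)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}

Since $\rho(M)\le\lambda^+(M)$, (b) implies (a). The converse is contained in the following lemma.

\begin{lem}\label{lem:tune}
Let $M$ be admissible and transient with $\rho(M)\le1$. Then there is a function $g$ with $1-v\le g\le1$ such that $gM$ is transient and $\lambda^+(gM)=1$.
\end{lem}

\begin{proof}
For $\eps:G\to(0,1]$ put $M_\eps:=\frac{1-v}{1-\eps v}\,M$. This matrix is admissible and $M_\eps\le M$. Let $(Y_n)$ be the Markov chain with matrix $Q$ started at $i_0$. We have
$$
\frac{q(i,j)}{m_\eps(i,j)}=(1-\eps(i)v(i))\,\frac{v(j)}{v(i)} .
$$
Hence the energy of the flow $\varrho$ for the conductances defined by $M_\eps$ is $J(\eps)/v(i_0)$, where
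$$
J(\eps):=\E\sum_{n\ge0}v(Y_n)\prod_{k<n}\bigl(1-\eps(Y_k)v(Y_k)\bigr).
$$
The expression under the expectation is decreasing in $\eps$. For a constant $\eps=\delta$ the sum telescopes, and $J(\delta)\le1/\delta$.

Start with $\eps_0=1$. Given $\eps_{n-1}\ge2^{-(n-1)}$, let $\eps_n=\eps_{n-1}$ on a finite set $K_n$ and $\eps_n=2^{-n}$ off $K_n$. As $K_n\uparrow G$, dominated convergence gives $J(\eps_n)\to J(\eps_{n-1})$, the dominating expression being that for the constant $2^{-n}$. So we can choose increasing sets $K_n$ that exhaust $G$ and satisfy $J(\eps_n)\le J(\eps_{n-1})+2^{-n}$. The functions $\eps_n$ decrease to a positive function $\eps$ with $\eps\le2^{-n}$ off $K_n$, and $J(\eps)\le2$ by monotone convergence. Thus $M_\eps$ is transient, and $\lambda^+(M_\eps)\ge1$.

Suppose that $f\ge0$ is bounded and $M_\eps f\ge\lambda f$ with $\lambda>1$. Then also $Mf\ge\lambda f$, so by Lemma \ref{lem:basic} we may assume $f\le v$. Fix $\gamma\in(1,\lambda)$. Since $\eps$ vanishes at infinity, there is a finite set $K$ with
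$$
M_\eps v=\frac{v}{1-\eps v}\le\gamma v+C\,\1_K .
$$
Iterating this inequality gives
$$
\lambda^nf\le M_\eps^nv\le\gamma^n\Bigl(v+C\sum_{k\ge0}\gamma^{-k-1}M_\eps^k\1_K\Bigr).
$$
The series converges at every vertex because $\rho(M_\eps)\le1<\gamma$. Letting $n\to\infty$ gives $f\equiv0$. Hence $\lambda^+(M_\eps)=1$.
\end{proof}

\begin{proof}[Proof that (b) implies (c)]
Uniqueness is deduced from non-existence, as in \cite{RT}. Let $u\not\equiv0$ solve \eqref{eq:fix}, so that $0<u\le v$. The matrix $M'=(1-u)M$ is admissible and $M'u=u$. Hence $\rho(M')\le1$, and $M'$ is recurrent by (b). The difference $w=v-u$ satisfies
$$
M'w=(1-u)\Bigl(\frac v{1-v}-\frac u{1-u}\Bigr)=\frac{w}{1-v}\ge\frac w{1-w}.
$$
Thus $w\le\Phi(M'w)$, and Lemma \ref{lem:basic} gives $w\equiv0$.
\end{proof}

\begin{proof}[Proof that (c) implies (b)]
Let $M$ be transient. We show that $\rho(M)>1$. Put $u_0=v(i_0)\delta_{i_0}$, and define $u_{n+1}(i_0)=v(i_0)$ and $u_{n+1}=\Phi(Mu_n)$ off $i_0$. These functions increase to a limit $u$ with $0<u\le v$. Let $f(i)$ be the total $M$-weight of the paths from $i$ that end at their first visit to $i_0$, with $f(i_0)=1$. Since $\Phi(t)\le t$, induction gives $u\le v(i_0)f$.

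Multiply the row $i_0$ of $M$ by $Mv(i_0)/Mu(i_0)\ge1$. The resulting matrix $M'$ is admissible, and $u=\Phi(M'u)$. By (c), $u$ is the escape probability of $M'$. Since $v\le\Phi(M'v)$, Lemma \ref{lem:basic} gives $v\le u$. Consequently
$$
v(i_0)<Mv(i_0)\le v(i_0)\,Mf(i_0).
$$
So the total weight $Mf(i_0)$ of the first-return loops exceeds $1$, and $\rho(M)>1$.
\end{proof}

\begin{proof}[Proof that (d) implies (b)]
Let $P$ be reversible and $\rho(M)\le1$. The finite restrictions of $M$ are self-adjoint with respect to $\sigma$ and have spectral radius at most $1$. Hence $\sum_{i,j}a(i,j)g(i)g(j)\le\sum_i\sigma(i)g(i)^2$ for finitely supported $g$. Inserting $g=v\psi$ and using the symmetry of $a$, we obtain
$$
\sum_i\sigma(i)\psi(i)^2v(i)\bigl(Mv(i)-v(i)\bigr)\le\frac12\sum_{i,j}a(i,j)v(i)v(j)\bigl(\psi(i)-\psi(j)\bigr)^2 .
$$
By \eqref{eq:fix}, $Mv-v\ge v^2$. Let $\phi\ge0$ be finitely supported with $\phi(i_0)=1$. Put $\psi=\phi^3$, $w=v\phi^2$ and $S=\sum_i\sigma(i)w(i)^3$. The identity $s^3-t^3=3st(s-t)+(s-t)^3$ gives
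$$
(s^3-t^3)^2\le18s^2t^2(s-t)^2+2(s-t)^6 .
$$
Using $v\le1$, H\"older's inequality and $\mu\le B\sigma$, we get
$$
S\le9\sum_{i,j}a(i,j)w(i)w(j)\bigl(\phi(i)-\phi(j)\bigr)^2+\D(\phi)\le9(BS)^{2/3}\D(\phi)^{1/3}+\D(\phi).
$$
It follows that $S\le18^3B^2\D(\phi)$. Keeping only the term $i=i_0$ of $S$ yields
$$
\mu(i_0)\,v(i_0)^3\le(18B)^3\,\Capa .
$$
In particular, $M$ is recurrent if $\Capa=0$.
\end{proof}

The last implication needs two lemmas.

\begin{lem}\label{lem:trans}
Let $M$ be admissible, and let $\sigma>0$ be such that $\sigma(i)m(i,j)$ is symmetric. Suppose that $h>0$, $Mh=h$ and $\sum_j\sigma(j)h(j)^3<\infty$, and that the network on $G$ with conductances $\sigma(i)m(i,j)h(i)h(j)$ is transient. Then $\rho(M)\le1$, $M$ is transient, and
\begin{equation}\label{eq:green}
\Gamma(i_0,j)\le C\sigma(j)h(j)\quad\text{for all }j\in G.
\end{equation}
\end{lem}

\begin{proof}
The equation $Mh=h$ gives $\rho(M)\le1$. The walk on the given network has transition probabilities $r(i,j)=m(i,j)h(j)/h(i)$. By its transience,
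$$
\Gamma(j,i_0)=\frac{h(j)}{h(i_0)}\sum_nr^{(n)}(j,i_0)\le\frac{h(j)}{h(i_0)}\sum_nr^{(n)}(i_0,i_0)=Ch(j).
$$
Since $\sigma(i_0)\Gamma(i_0,j)=\sigma(j)\Gamma(j,i_0)$, this proves \eqref{eq:green}. As $Mh=h$, the function $\Theta(x)=c(x)h(\tau(x))/h(i_0)$ is a unit flow on $\T$. By \eqref{eq:Gamma} its energy is
$$
h(i_0)^{-2}\sum_j\Gamma(i_0,j)h(j)^2\le C\sum_j\sigma(j)h(j)^3<\infty.\qedhere
$$
\end{proof}

\begin{lem}\label{lem:h}
Let $P$ be reversible and uniformly elliptic, and let $\theta$ be a unit flow satisfying \eqref{eq:flow}. Put
$$
f(i):=\max_{j\sim i}\Bigl|\frac{\theta(i,j)}{a(i,j)}\Bigr|^{2/5},\qquad h:=\sum_{n\ge0}2^{-n}P^nf .
$$
Then $h>0$ and $\sum_i\mu(i)h(i)^3<\infty$. The ratios $h(j)/h(i)$ are bounded over all edges, and $\theta$ has finite energy for the conductances $a(i,j)h(i)h(j)$.
\end{lem}

\begin{proof}
On every edge $\mu(i)\le a(i,j)/\eps_0$, so \eqref{eq:flow} gives $f\in\ell_3(\mu)$. As $P$ is a contraction of $\ell_3(\mu)$, also $h\in\ell_3(\mu)$. Irreducibility gives $h>0$. From $Ph\le2h$ we get $\eps_0h(j)\le2h(i)$ on edges. Finally $h(i)h(j)\ge|\theta(i,j)/a(i,j)|^{4/5}$, so the energy is bounded by the sum in \eqref{eq:flow}.
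\end{proof}

\begin{proof}[Proof that (b) implies (d)]
Suppose that $\Capa>0$. Take a flow satisfying \eqref{eq:flow} and the function $h$ of Lemma \ref{lem:h}. Edges are symmetric and the ratios of $h$ are bounded, so $b:=h/Ph$ is bounded above and away from $0$. The matrix $M=bP$ is thus admissible, and $Mh=h$. Lemma \ref{lem:trans}, with $\sigma=\mu/b$, shows that $M$ is transient and $\rho(M)\le1$. So (b) fails.
\end{proof}

\subsection{Proof of Theorem \ref{thm:homesick}}

If $G$ is $6$-parabolic, then so is $G'$. Theorem \ref{thm:main}, applied to simple random walk on $G'$, gives recurrence at criticality.

Now assume that $G$ is not $6$-parabolic. Let $P$ be simple random walk on $G$, so that $a=1$ on edges and $\mu=\deg$. Lemma \ref{lem:tune} changes the weights continuously and cannot be used here. We obtain criticality by thinning the flow instead.

\medskip\noindent\emph{Step 1: a graph $G'$ from a flow.}
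Let $\theta$ be a unit flow with $\sum|\theta|^{6/5}<\infty$. Take $h$ from Lemma \ref{lem:h} and round each value up to an integer power of $2$. The conclusions of that lemma remain true. Let $L$ be a power of $2$ with $h(j)/h(i)\le L$ on all edges, and put
$$
s(i):=2L\sum_{j\sim i}\frac{h(j)}{h(i)},\qquad\lambda:=2L^2D+2 .
$$
Then $s(i)$ is an even integer with $2\le s(i)\le\lambda-2$. The graph $G'$ has vertex set $G\times\Z/(\lambda+1)\Z$ and the following edges:
\begin{itemize}
\item $(i,\alpha)\sim(j,\beta)$ if $i\sim j$ and $\alpha-\beta\in\{\pm1,\dots,\pm L\}$;
\item $(i,\alpha)\sim(i,\beta)$ if $\alpha-\beta\in\{\pm1,\dots,\pm\frac12(\lambda-s(i))\}$.
\end{itemize}
This graph is simple and has bounded degree. Its fibres over $G$ are connected and of fixed size, so it is roughly isometric to $G$. Let $A'$ be its adjacency matrix. On functions of the first coordinate, $A'/\lambda$ acts as the symmetric matrix $M_\theta$ given by
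$$
m_\theta(i,j)=\frac{2L}\lambda\quad(i\sim j),\qquad m_\theta(i,i)=1-\frac{s(i)}\lambda .
$$
This is an admissible matrix for a chain on $G$ with loops added, and $M_\theta h=h$. By Lemma \ref{lem:trans} with $\sigma=1$, it is transient.

The iteration in Lemma \ref{lem:basic} shows that $tA'/\lambda$ and $tM_\theta$ have the same escape probabilities for every $t>0$. Hence $RW_\lambda$ is transient on the cover of $G'$, and $\lambda^+(A')=\lambda\cdot\lambda^+(M_\theta)$ by \eqref{eq:GM}. It remains to find a flow $\theta$ with $\lambda^+(M_\theta)=1$.

\medskip\noindent\emph{Step 2: thin flows are critical.}
Call $\theta$ \emph{thin} if the endpoints of all edges with $\theta\ne0$ lie in a set $H$ such that $\sum_{j\in H}z^{|j|}<\infty$ for all $z\in(0,1)$. Suppose this holds, and let $z\in(1/2,1)$. The function $f$ of Lemma \ref{lem:h} is bounded and supported on $H$. By reversibility, and since one step changes $|j|$ by at most $1$,
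$$
\sum_j\mu(j)z^{|j|}P^nf(j)\le z^{-n}\sum_j\mu(j)z^{|j|}f(j).
$$
Therefore $\sum_jz^{|j|}h(j)<\infty$. As $m_\theta^{(n)}(i_0,j)=0$ for $n<|j|$, \eqref{eq:green} gives
$$
\sum_nz^nM_\theta^n\1(i_0)\le\sum_jz^{|j|}\,\Gamma(i_0,j)<\infty .
$$
Suppose that $g\not\equiv0$, $0\le g\le1$ and $zM_\theta g\ge g$. Then $z^nM_\theta^ng(i_0)$ is non-decreasing and eventually positive, which contradicts the last bound. Hence $\lambda^+(M_\theta)=1$.

\medskip\noindent\emph{Step 3: a supercritical matrix yields a thin flow.}
Start with any $\theta$ as in Step 1, and write $M=M_\theta$. If $\lambda^+(M)=1$ we are done. Otherwise fix $\gamma$ with $1<\gamma<\lambda^+(M)$, and let $u>0$ be the escape probability of $M/\gamma$. By \eqref{eq:fix}, $\gamma u\le Mu\le Cu$. So there is $\kappa\in(0,1)$ with $u(i)\ge\kappa u(j)$ on edges, and $u(i)\ge\kappa^{|i|}u(i_0)$.

From $Mh=h$ and symmetry we get $m^{(n)}(i,j)\le\min\{h(i)/h(j),h(j)/h(i)\}\le1$. The stochastic matrix $r(i,j):=m(i,j)u(j)/Mu(i)$ therefore satisfies
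\begin{equation}\label{eq:decay}
r^{(n)}(i,j)\le\gamma^{-n}m^{(n)}(i,j)\frac{u(j)}{u(i)}\le C\gamma^{-n}\kappa^{-|i|}.
\end{equation}

Start a particle of mass $1$ at $i_0$. Particles move independently according to $r$. At each time $2^k$, $k\ge1$, every particle splits into $2^7$ particles of equal mass. For $2^k\le n<2^{k+1}$ there are thus $2^{7k}\le n^7$ particles. Let $\zeta_n$ be the distribution of mass on $G$ at time $n$.

Fix $l\in\N$ so large that $\beta:=\gamma^{-1}(\gamma/\kappa)^{2^{-l}}<1$. Let $2^k\le n<2^{k+1}$ with $k>l$, and put $t=2^{k-l}$. The quantity $\E\|\zeta_n\|_2^2$ is the probability that two particles, chosen independently and uniformly at time $n$, occupy the same vertex. With probability $t^{-7}$ they descend from the same particle created at time $t$. Otherwise their ancestral lines move independently after time $t$, starting within distance $t$ of $i_0$. By \eqref{eq:decay} they then meet at time $n$ with probability at most $C\gamma^{-(n-t)}\kappa^{-t}\le C\beta^n$. Hence $\E\|\zeta_n\|_2^2\le Cn^{-7}$.

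By interpolation, $\|\zeta_n\|_{6/5}\le\|\zeta_n\|_1^{2/3}\|\zeta_n\|_2^{1/3}=\|\zeta_n\|_2^{1/3}$. So $\E\|\zeta_n\|_{6/5}\le Cn^{-7/6}$, and $\zeta:=\sum_n\zeta_n$ belongs to $\ell_{6/5}$ almost surely.

Let $\theta'(i,j)$ be the total mass ever moved from $i$ to $j$ minus the total mass moved from $j$ to $i$. Then $|\theta'(i,j)|\le\zeta(i)+\zeta(j)$, so $\sum|\theta'|^{6/5}<\infty$. Moreover,
$$
\sum_j\theta'(i,j)=\sum_n\bigl(\zeta_n(i)-\zeta_{n+1}(i)\bigr)=\delta_{i_0}(i),
$$
so $\theta'$ is a unit flow.

Let $H$ be the set of visited vertices, and choose $\delta>0$ with $(D+1)^\delta<\gamma$. We distinguish $|j|>\delta n$ from $|j|\le\delta n$ and use \eqref{eq:decay} in the second case. For $z\in(0,1)$ this gives
$$
\E\sum_{j\in H}z^{|j|}\le1+\sum_{n\ge1}n^7\Bigl(z^{\delta n}+C(D+1)^{\delta n}\gamma^{-n}\Bigr)<\infty .
$$
Letting $z\uparrow1$ along a sequence, we see that $\theta'$ is almost surely thin. Steps 1 and 2, applied to such a realization of $\theta'$, finish the proof. \hfill$\Box$

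\subsection{Proof of Corollary \ref{cor:lattice}}

If $\omega$ is symmetric, the conductances are comparable to those of a Cayley graph of $\Z^d$, and Theorem \ref{thm:main} applies.

Otherwise choose $s\in\Z^d$ of maximal Euclidean length with $\omega(s)\ne\omega(-s)$. Put $S=\Z s$ and $\chi(t)=\sum_{k\in\Z}\omega(ks)e^{tk}$. By maximality, $\chi'(0)=\omega(s)-\omega(-s)\ne0$, so $\chi(t)<\chi(0)$ for some $t$. Let $b=1$ on $S$ and $b=\eps$ off $S$, where $0<\eps<1$. Then $M\1_S\ge\chi(0)\1_S$, so $\lambda^+(M)\ge\chi(0)$.

Let $g(i)=\exp(t\langle i,s\rangle/\|s\|^2)$ on $S$, and let $g$ be $\sqrt\eps$ times this expression off $S$. Then $Mg\le(\chi(t)+C\sqrt\eps)g$ on $S$ and $Mg\le C\sqrt\eps\,g$ off $S$, with $C$ independent of $\eps$. For small $\eps$ we get $\rho(M)<\lambda^+(M)$. By \eqref{eq:GM} the matrix $M/\rho(M)$ is transient, so (b) fails. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:entropy}}

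Let $\e{k}$ be the first time from which the walk stays at height at least $k$, and let $\W{k}:=X_{\e{k}}$. We use two facts from \cite[Section 3.5 and the proof of Theorem 3.8]{GM}. The labels $\tau(\W{k})$ form a Markov chain with matrix $Q$, so that $\P[\W{|y|}=y]=\varrho(y)$. Moreover, $\e{k}/k\to\Lambda$ almost surely, whether $\Lambda$ is finite or not. By the ergodic theorem,
\begin{equation}\label{eq:erg}
-\frac1k\log\varrho(\W{k})\to H_Q\quad\text{almost surely.}
\end{equation}

Put $k(n)=\max\{k\mid\e{k}\le n\}$. Then $X_n$ lies in the cone of $\W{k(n)}$, at distance at most $n-\e{k(n)}$ from its root. We claim that almost surely, for all large $n$,
\begin{equation}\label{eq:sandwich}
(n+1)^{-4}\,D^{-(n-\e{k(n)})}\,\varrho(\W{k(n)})\le\pi_n(X_n)\le(n+1)^3\,\varrho(\W{k(n)}).
\end{equation}
Both bounds follow from the likelihood ratio estimate used by \textsc{Algoet and Cover} \cite{AC}. For earlier comparisons of $\pi_n$ with the harmonic measure on trees, see \textsc{Kaimanovich} \cite{Ka}.

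For the lower bound, put $g(x)=\sum_{y:\,x\in\T^y}\varrho(y)D^{-(|x|-|y|)}$. Since $\varrho$ has mass $1$ on each level, $\sum_{|x|\le n}g(x)\le(n+1)^2$. Hence
$$
\P\bigl[\pi_n(X_n)<(n+1)^{-4}g(X_n)\bigr]\le(n+1)^{-2}.
$$
For the upper bound, note that $\sum_{|y|=k}\pi_n(\T^y)\le1$. Hence, for each $k\le n$,
$$
\P\bigl[\pi_n(\T^{\W{k}})>(n+1)^3\varrho(\W{k})\bigr]\le\sum_{|y|=k}(n+1)^{-3}\pi_n(\T^y)\le(n+1)^{-3}.
$$
Summing over $k\le n$ and applying the Borel-Cantelli lemma to both estimates proves \eqref{eq:sandwich}.

If $\Lambda<\infty$, then $k(n)/n\to1/\Lambda$ and $\e{k(n)}/n\to1$. So \eqref{eq:erg} and \eqref{eq:sandwich} give almost sure convergence to $H_Q/\Lambda$. There are at most $(2D)^n$ vertices of height at most $n$. For $t\ge\log(2D)$ it follows that
$$
\P\bigl[-\log\pi_n(X_n)>tn\bigr]\le(2De^{-t})^n\le2De^{-t}.
$$
The sequence is therefore uniformly integrable, and it converges in $L_1$.

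If $\Lambda=\infty$, take $n=\e{k}$ in the lower bound of \eqref{eq:sandwich}. As $k/\e{k}\to0$, \eqref{eq:erg} shows that $-\frac1n\log\pi_n(X_n)\to0$ along these times. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:rev}}

Write $F=1-v$, which is bounded away from $0$. By \eqref{eq:Q},
$$
\frac{\sigma(i)v(i)^2}{F(i)}\,q(i,j)=a(i,j)v(i)v(j)
$$
is symmetric. So $Q$ is positive recurrent exactly when $Z:=\sum_i\sigma(i)v(i)^2/F(i)$ is finite, and then $\nu=\sigma v^2/(ZF)$.

Condition the walk started at $x$ on stepping back to $x^-$. Until that step, it moves from a vertex with label $i$ backwards with probability $p(-i)/F(i)$, and to the successor with label $j$ with probability $(1-p(-i))p_G(i,j)F(j)$. The expected number of steps to this successor before the backward step is therefore $N(i,j):=F(i)m(i,j)F(j)$. Every forward step is retraced once, so $t=2\sum_{n\ge0}N^n\1-1$. Since $\sigma(i)N(i,j)$ is symmetric,
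$$
\Lambda+1=\frac2Z\sum_j\sigma(j)\sum_{n\ge0}N^n\bigl(v^2/F\bigr)(j).
$$
By \eqref{eq:fix}, $N(v/F)=v=v/F-v^2/F$. The inner sum telescopes, and its $n$-th partial sum is $v/F-N^n(v/F)$. If $(Y_k)$ is the chain with matrix $Q$, then
$$
N^n(v/F)(j)=\frac{v(j)}{F(j)}\;\E\Bigl[\prod_{k<n}F(Y_k)\Bigm|Y_0=j\Bigr].
$$
This tends to $0$, because $Q$ is recurrent and $F(j)<1$. Hence $\Lambda=\frac2Z\sum_j\sigma(j)v(j)/F(j)-1$. Since $2v-v^2=1-F^2$, this is the stated formula. \hfill$\Box$

\end{document}
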